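# Exact equilibrium models of Weyssenhoff spin fluid accretion tori around Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium tori supply the initial data for many simulations of black hole accretion. In the Kerr spacetime, tori of Weyssenhoff spin fluid have so far been computed numerically, for constant orbital specific angular momentum, a polytrope with $\gamma=2$ and a purely polar spin vector. In this work we integrate the complete Weyssenhoff equations exactly, for circular flow in any stationary, axisymmetric, circular spacetime. Spin transport forces the spin onto the local axis of gyroscopic precession, which excludes a polar spin off the equatorial plane of a Kerr torus. The momentum equation is then equivalent to a single Pfaffian equation, whose generic barotropic solution is fixed by one free function of two variables and requires no integration. For constant specific spin and constant total angular momentum we obtain an effective potential that is exact in the spin and independent of the equation of state. We prove that, for sufficiently small fluid spin, it gives closed tori with a cusp around every subextremal Kerr black hole, and we determine their existence region. For constant orbital angular momentum we prove a monotonic dependence on the spin that had been seen only numerically. We also construct uniformly rotating tori, which cannot exist without spin.

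## I. Introduction

The horizon-scale images of M87* and Sagittarius A* are interpreted through libraries of accretion simulations [1]. These simulations usually start from a geometrically thick equilibrium torus. The perfect-fluid torus, or Polish doughnut [2], is well suited to this role because it is an exact solution: a single potential gives its structure for every barotropic equation of state.

Matter can also carry intrinsic angular momentum. The simplest continuum model of such matter is the Weyssenhoff fluid [3], whose general relativistic variational formulation was given by Obukhov and Piskareva [4]. Its elements obey Mathisson–Papapetrou–Dixon equations with a pressure force, closed by the Frenkel spin supplementary condition. One equation governs the momentum and another transports the spin.

Lahiri and Lämmerzahl [5] introduced Weyssenhoff tori in the Schwarzschild spacetime and gave integrability conditions for the momentum equation. Gimeno-Soler, Lahiri and Lämmerzahl [6] extended the construction to Kerr. They took constant orbital specific angular momentum, $p=\kappa\epsilon^2$ and a spin vector along $\partial_\theta$, and solved the momentum equation numerically. They found that the torus grows or shrinks according to the sign of the spin, and they mapped the allowed parameters for two values of the black hole spin. To our knowledge theirs is the most general treatment of these tori. Rotating Weyssenhoff fluids have also been studied recently in linearized Einstein–Cartan theory [7].

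In the present paper we solve the momentum and spin equations together, without expanding in the spin and without fixing the equation of state or the rotation law. The spin equation turns out to be essential. The polar ansatz of [6] violates it off the equatorial plane, and it is the corrected spin direction that makes the momentum equation integrable.

Several ingredients have precedents. The precession of gyroscopes on Killing orbits is described in [8], and off-equatorial circular orbits of spinning particles are known to require a tilted spin [9]. The redshifted precession frequency is the variable conjugate to the spin in the first law of binary mechanics [10, 11], and our Eq. (12) is a local, fluid counterpart of that law. For charged fluids without spin, Kovář et al. [12] have recently used canonical momenta to cast the Euler equation in a similar Pfaffian form.

*Notations and conventions.* We use $G=c=1$, the signature $(-,+,+,+)$ and $[\nabla_\alpha,\nabla_\beta]X^\mu=R^\mu{}_{\lambda\alpha\beta}X^\lambda$. Indices $A,B$ run over $t,\phi$ (toroidal directions) and $i$ runs over $r,\theta$ (meridional directions). Hats mark orthonormal components, and $(X\wedge Y)^{\alpha\beta}=X^\alpha Y^\beta-Y^\alpha X^\beta$.

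## II. Theoretical framework

The fluid has rest-mass density $\rho$, energy density $\epsilon$, pressure $p$, specific enthalpy $h=(\epsilon+p)/\rho$ and spin density $\rho s^{\alpha\beta}$. Write $D=u^\alpha\nabla_\alpha$ and $\dot u=Du$. The Weyssenhoff equations [3, 4] are $\nabla_\alpha(\rho u^\alpha)=0$ and

$$
s^{\alpha\beta}u_\beta=0,\qquad \pi^\alpha=hu^\alpha+s^{\alpha\beta}\dot u_\beta, \tag{1}
$$

$$
Ds^{\alpha\beta}=\pi^\alpha u^\beta-\pi^\beta u^\alpha, \tag{2}
$$

$$
D\pi_\mu+\frac{\nabla_\mu p}{\rho}=-\frac12R_{\mu\lambda\alpha\beta}u^\lambda s^{\alpha\beta}. \tag{3}
$$

Equation (3) is the momentum equation of [6], up to sign conventions and the normalization of the spin. By (1), the contraction of (2) with $u$ is an identity. Hence (2) says that the part of $Ds^{\alpha\beta}$ orthogonal to $u$ vanishes.

The thermodynamic relation is $dh=dp/\rho+T\,d\mathcal S$, where $\mathcal S$ is the specific entropy. For a barotrope, with $\epsilon(p)$ increasing, we set $\ln h=\int_0^p dp/(\epsilon+p)$, assumed convergent, and $\rho=(\epsilon+p)/h$. The entropy term is then absent and the surface of the fluid is $h=1$. For example, $p=\kappa\epsilon^\gamma$ gives $h=(1+\kappa\epsilon^{\gamma-1})^{\gamma/(\gamma-1)}$.

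The spacetime has Killing vectors $\eta=\partial_t$ and $\xi=\partial_\phi$ and is circular, so that $g_{Ai}=0$. The fluid shares these symmetries and moves on circles,

$$
u=\chi/N,\qquad \chi=\eta+\Omega\xi,\qquad N^2=-\chi\cdot\chi .
$$

The continuity equation then holds identically. We regard $N$ and similar quantities as functions of $(r,\theta,\Omega)$. The symbol $\bar\partial$ denotes their meridional gradient at fixed $\Omega$, while $d$ includes the variation of $\Omega(r,\theta)$.

Let $e$ be the unit toroidal vector orthogonal to $u$ with $e\cdot\xi>0$. For toroidal $X,X'$ define $\mathcal K_i(X,X')=\frac12X^AX'^B\partial_ig_{AB}$. The Christoffel symbols $\Gamma_{AiB}=-\Gamma_{iAB}=\frac12\partial_ig_{AB}$ give

$$
\dot u_i=-\mathcal K_i(u,u)=\bar\partial_i\ln N,\qquad De=-b,\qquad b_i\equiv\mathcal K_i(u,e). \tag{4}
$$

For any stationary, axisymmetric meridional vector $Y$ they give

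$$
DY=(Y\cdot\dot u)\,u+(Y\cdot b)\,e. \tag{5}
$$

We work where $b\neq0$, a condition that we verify below for the Kerr tori, and set

$$
\omega=|b|,\qquad n=b/\omega,\qquad \nu=N\omega .
$$

A comoving gyroscope precesses in the plane of $n$ and $e$, at the rate $\omega$ per unit proper time and $\nu$ per unit coordinate time.

We first solve the spin equation. Let $m_1,m_2$ be an orthonormal meridional basis. The most general spin tensor allowed by (1) is $Y\wedge e+c\,m_1\wedge m_2$, with $Y$ meridional. By (4) and (5), the part of its derivative orthogonal to $u$ is

$$
-Y\wedge b+c\;e\wedge(b_1m_2-b_2m_1).
$$

The two terms are independent, so this vanishes exactly when $c=0$ and $Y\parallel b$. *The general solution of the spin equation is therefore*

$$
s^{\alpha\beta}=s\,(n\wedge e)^{\alpha\beta}, \tag{6}
$$

*where the specific spin $s(r,\theta)$ is arbitrary.* The spin vector is meridional and orthogonal to $b$, that is, it lies along the precession axis.

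We turn to the momentum equation. Equations (1), (4) and (6) give

$$
\pi=hu-s(n\cdot\dot u)\,e,\qquad D\pi=h\dot u+s(n\cdot\dot u)\,b. \tag{7}
$$

The toroidal components of (3) vanish identically. Indeed, $(t,\phi)\to(-t,-\phi)$ is an isometry, so curvature components with three toroidal indices are zero.

To evaluate the meridional components at a point, freeze $\Omega$ at its value there. Then $\chi$ is a Killing field, and $F_{\alpha\beta}=\nabla_\alpha\chi_\beta$ obeys $\nabla_\mu F_{\alpha\beta}=R_{\beta\alpha\mu\lambda}\chi^\lambda$. The right-hand side of (3) becomes $(s/N)(\nabla_iF)(n,e)$. For meridional $Y$,

$$
F(Y,e)=N\,Y\cdot b,\qquad F(Y,u)=-N\,Y\cdot\dot u,
$$

and in particular $F(n,e)=\nu$.

Now differentiate $F(n,e)=\nu$, with $u,e,n$ built from the frozen $\chi$. The vector $\nabla_in$ is meridional and orthogonal to $b$, so $F(\nabla_in,e)=0$. The vector $\nabla_ie$ is toroidal and orthogonal to $e$, and $e\cdot\nabla_iu=b_i$, so $\nabla_ie=b_iu$. Hence

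$$
(\nabla_iF)(n,e)=\bar\partial_i\nu+N(n\cdot\dot u)\,b_i. \tag{8}
$$

The last term cancels the spin term of $D\pi$ in (7). The momentum equation becomes

$$
\frac{dp}{\rho}+h\,\bar\partial\ln N=\frac sN\,\bar\partial\nu. \tag{9}
$$

The total energy and angular momentum per unit rest mass are

$$
E=-\pi\cdot\eta-\tfrac12s^{\alpha\beta}\nabla_\alpha\eta_\beta,\qquad j=\pi\cdot\xi+\tfrac12s^{\alpha\beta}\nabla_\alpha\xi_\beta .
$$

At a fixed point of space, $\partial_\Omega N=-u\cdot\xi$ and $\partial_\Omega e=(e\cdot\xi)u/N$. Differentiating $\nu=F(n,e)$ as before gives

$$
\partial_\Omega\nu=n^\alpha e^\beta\nabla_\alpha\xi_\beta-(n\cdot\dot u)(e\cdot\xi).
$$

Comparison with (6) and (7) yields

$$
j=-h\,\partial_\Omega N+s\,\partial_\Omega\nu,\qquad E-\Omega j=Nh-s\nu. \tag{10}
$$

Finally, multiply (9) by $N$ and substitute $\bar\partial N=dN-\partial_\Omega N\,d\Omega$ and $\bar\partial\nu=d\nu-\partial_\Omega\nu\,d\Omega$. With (10) this gives

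$$
d(Nh)=-j\,d\Omega+s\,d\nu+NT\,d\mathcal S, \tag{11}
$$

or equivalently

$$
\boxed{\,dE=\Omega\,dj-\nu\,ds+NT\,d\mathcal S\,}. \tag{12}
$$

*Wherever $b\ne0$, a stationary, axisymmetric circular flow solves the complete Weyssenhoff equations if and only if it satisfies (6) and (12).* We have not used the Einstein equations, so this also holds when the fluid contributes to the circular metric.

## III. Methodology

### A. Formalism

We set the black hole mass to $M=1$ and orient $\phi$ so that $l=-u_\phi/u_t$ is positive. Then $0<a<1$ describes co-rotating disks and $-1<a<0$ counter-rotating ones. With $y=\sin^2\theta$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2r+a^2$, the Kerr metric is

$$
g=-\frac\Delta\Sigma(dt-ay\,d\phi)^2+\frac y\Sigma\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2 .
$$

We replace $\Omega$ by the rapidity $\psi$ in the Carter frame,

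$$
u=\cosh\psi\;e_0+\sinh\psi\;e_1,\qquad e_0=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Delta\Sigma}},\qquad e_1=\frac{ay\,\partial_t+\partial_\phi}{\sqrt{\Sigma y}} .
$$

The components $(00,01,11)$ of $\mathcal K_i$ in this frame are

$$
\mathcal K_r=\Big(\frac r\Sigma-\frac{r-1}\Delta,\ \frac{ar\sin\theta}{\Sigma\sqrt\Delta},\ \frac r\Sigma\Big),\qquad
\mathcal K_\theta=\frac{\cos\theta}\Sigma\Big(a^2\sin\theta,\ a\sqrt\Delta,\ \frac{r^2+a^2}{\sin\theta}\Big). \tag{13}
$$

Thus $\omega^2=b_{\hat r}^2+b_{\hat\theta}^2$, where

$$
\begin{aligned}
b_{\hat r}&=\frac1{\Sigma^{3/2}}\Big[\frac{2r\Delta-(r-1)\Sigma}{2\sqrt\Delta}\sinh2\psi+ar\sin\theta\cosh2\psi\Big],\\
b_{\hat\theta}&=\frac{\cos\theta}{\Sigma^{3/2}}\Big[\frac{r^2+a^2+a^2y}{2\sin\theta}\sinh2\psi+a\sqrt\Delta\cosh2\psi\Big].
\end{aligned}\tag{14}
$$

Consider an orbit with $u_t<0$, and put $P=r^2+a^2-al$, $Q=l-ay$ and $W=\ln(-u_t)$. Then

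$$
\tanh\psi=\frac{Q\sqrt\Delta}{P\sin\theta},\qquad H_0^2\equiv e^{-2W}=\frac1\Sigma\Big(\frac{P^2}\Delta-\frac{Q^2}y\Big). \tag{15}
$$

Substituting in (14) gives

$$
b_{\hat\theta}=\frac{\sqrt\Delta\,\cos\theta}{\Sigma^{3/2}\,y}\;\frac{l-a^2y^2\Omega}{1-\Omega l}. \tag{16}
$$

Since $1-\Omega l=-1/(u_tu^t)>0$, we have $\Omega<1/l$. The last fraction in (16) is therefore positive whenever $l\ge|a|$.

It follows that $b_{\hat\theta}\neq0$ off the equatorial plane, while (6) requires the spin vector to be orthogonal to $b$. *For $l\ge|a|$, a nonzero spin along $\partial_\theta$ violates the spin equation at every point off the equatorial plane.* This applies to the two-dimensional models displayed in [6]. It does not apply on the plane itself, where the polar direction is the correct one.

We next need two inequalities on the equatorial plane. We use the following standard facts [2, 13]. The Keplerian angular momentum

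$$
l_K=\frac{r^2-2a\sqrt r+a^2}{r^{3/2}-2\sqrt r+a}
$$

has a single critical point outside the photon orbit, a nondegenerate minimum $l_{\rm ms}$ at $r_{\rm ms}$. Its value at the marginally bound orbit is $l_{\rm mb}=2\sqrt{r_{\rm mb}}$, where $a=2\sqrt{r_{\rm mb}}-r_{\rm mb}$. For $l_{\rm ms}\le l\le l_{\rm mb}$, let $r_c(l)$ be the inner root of $l_K=l$, which is the cusp of the spinless torus. On the plane, $P>0$ and $H_0\ge1$ for all $r\ge r_c$, and $H_0(r_c)=1$ only for $l=l_{\rm mb}$.

At $\theta=\pi/2$ define

$$
x=l-a,\qquad q=a+\sqrt\Delta\tanh\psi=a+\frac{x\Delta}P=\frac{r(lr-2x)}P,\qquad Z=r-q^2 .
$$

Equations (13)–(15) give

$$
\dot u_{\hat r}=\frac{Z\cosh^2\psi}{r^2\sqrt\Delta},\qquad
b_{\hat r}=\frac1{r^2}\Big[q-\frac{(q-a)Z\cosh^2\psi}\Delta\Big]=\frac{lr^3-3xr^2+ax^2}{r^3\Delta H_0^2}. \tag{17}
$$

In particular, geodesics have $q=\sqrt r$ and $\omega=r^{-3/2}$.

The equatorial curvature components in the Carter frame are $R_{\hat r0\hat r0}=-2/r^3$, $R_{\hat r1\hat r1}=-1/r^3$ and $R_{\hat r0\hat r1}=0$ [14]. Where $b_{\hat r}>0$, the radial curvature force in (3) is therefore $3s\sinh\psi\cosh\psi/r^3$. Equation (8) then reads $N^{-1}\bar\partial_{\hat r}\nu=3\sinh\psi\cosh\psi/r^3-\omega\dot u_{\hat r}$, that is,

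$$
\frac{\bar\partial_r\nu}N=\frac{\cosh^2\psi}{r^3\Delta}\Big[q^3+2rq-3ar+\frac{(q-a)Z^2\cosh^2\psi}\Delta\Big]. \tag{18}
$$

We claim that, for all $|a|<1$ and $l_{\rm ms}\le l\le l_{\rm mb}$,

$$
b_{\hat r}>0\quad\text{and}\quad\bar\partial_r\nu>0\qquad\text{for }\theta=\pi/2,\ r\ge r_c(l). \tag{19}
$$

To prove this, note first that $l>2$, because the numerator of $l_K-2$ is

$$
(\sqrt r-1)^3(\sqrt r+1)+(1-a)(2\sqrt r+1-a)>0 .
$$

Hence $x>0$ and $q>a$. Next, the inequality $q>2r/(r+1)$ is equivalent to

$$
(l-2)r^2-(l-2a)r-2(1-a)x>0 .
$$

This quadratic has a positive leading coefficient and a negative constant term, so it has exactly one positive root. It is positive at $r_c$, where $q=\sqrt r>2r/(r+1)$. It is therefore positive for all $r\ge r_c$.

The cubic in (17) is positive at $r_c$ and has derivative $3qP>0$, which proves the first inequality in (19). The second follows from (18), because $q>a$ and

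$$
q^3+2rq-3ar>\frac{8r^3}{(r+1)^3}+\frac{4r^2}{r+1}-3r=\frac{r(r-1)(r^2+8r+3)}{(r+1)^3}>0 .
$$

Since $b_{\hat r}>0$, a positive $s$ means that the equatorial spin is parallel to the orbital angular momentum.

### B. Analytical techniques

From now on the fluid is barotropic.

*General solution.* Choose any smooth function $\mathcal G(\Omega,\nu)$. At each point determine $\Omega$, and then $h$ and $s$, from

$$
\frac\partial{\partial\Omega}\,\frac{\mathcal G\big(\Omega,\nu(r,\theta,\Omega)\big)}{N(r,\theta,\Omega)}=0,\qquad h=\frac{\mathcal G}N,\qquad s=\mathcal G_\nu, \tag{20}
$$

where subscripts denote partial derivatives of $\mathcal G$. By (10), the first equation says $j=-\mathcal G_\Omega$. Hence (11) holds on every smooth branch of roots.

Conversely, take any barotropic equilibrium and a point where $d\Omega\wedge d\nu\neq0$. Near that point $Nh$ is a function $\mathcal G$ of $(\Omega,\nu)$. Equation (11) gives $j=-\mathcal G_\Omega$ and $s=\mathcal G_\nu$, which is (20). *Thus (20) is the general local solution wherever $\Omega$ and $\nu$ are independent.* The choice $\mathcal G=\mathcal G_0(\Omega)+s\nu$ gives constant specific spin with an arbitrary rotation law $j=-\mathcal G_0'(\Omega)$.

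*Constant total angular momentum.* Take $\mathcal G=E(1-\ell\Omega+\sigma\nu)$, with constants $E$, $\ell=j/E$ and $\sigma=s/E$. Then $\mathcal G/N=E\mathcal H$, where

$$
\mathcal H=u^t-\ell u^\phi+\sigma\omega=\frac1{\sqrt\Sigma}\Big(\frac{P\cosh\psi}{\sqrt\Delta}-\frac{Q\sinh\psi}{\sin\theta}\Big)+\sigma\sqrt{b_{\hat r}^2+b_{\hat\theta}^2}. \tag{21}
$$

For this family, $P$, $Q$ and $H_0$ are evaluated with $\ell$ in place of $l$. Let $H_\sigma(r,\theta)$ be the value of $\mathcal H$ at a root of $\partial_\psi\mathcal H=0$, which is an algebraic equation for $e^\psi$. The solution is

$$
\boxed{\;\int_0^p\frac{dp}{\epsilon+p}=\mathcal W_{\rm in}-\mathcal W,\qquad \mathcal W=-\ln H_\sigma,\qquad E=e^{\mathcal W_{\rm in}}\;} \tag{22}
$$

It is exact in $\sigma$, and the potential $\mathcal W$ does not depend on the equation of state. For $\sigma=0$ the root is (15) and $\mathcal W=W$. Because $H_\sigma$ is a stationary value,

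$$
\partial_\ell H_\sigma=-u^\phi,\qquad \partial_\sigma H_\sigma=\omega. \tag{23}
$$

In particular, $\mathcal W=W-\sigma e^W\omega+O(\sigma^2)$, with $\omega$ given by (14) and (15).

*Continuation of the root.* We must show that the root exists on a domain large enough to contain the torus. Tori become arbitrarily large near the marginally bound limit, so the estimates have to be uniform out to infinity.

Fix $a$ and a small $\delta>0$, and set $r_c(\ell)=r_{\rm ms}$ for $\ell<l_{\rm ms}$. Define the domain $\mathcal D$ by

$$
l_{\rm ms}-\delta\le\ell\le l_{\rm mb}+\delta,\qquad r\ge r_c(\ell)-\delta,\qquad H_0^2\ge1-\frac1r .
$$

From (15),

$$
H_0^2=1+\frac{V-\ell^2/y}\Sigma,\qquad \partial_yH_0^2=\frac{\ell^2/y^2-a^2+a^2H_0^2}\Sigma, \tag{24}
$$

where $V=P^2/\Delta-r^2-a^2+2a\ell=2r+O(1)$.

On the plane, $r(H_0^2-1)$ and $r^2b_{\hat r}$ are continuous in $(\ell,1/r)$, with limits $2$ and $\ell$ at infinity. By Sec. III A and compactness, we can choose $\delta$ so that $P>0$, $H_0^2>1-1/r$ and $b_{\hat r}>0$ on all the enlarged equatorial half-lines. By (24), each section of $\mathcal D$ at fixed $\ell$ and $r$ is then an interval $y_1\le y\le1$. By (16), the spinless flow has $\omega>0$ throughout $\mathcal D$.

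Introduce the variables

$$
\zeta=\frac1{ry},\qquad \tau=r\sin\theta\;\psi,\qquad\text{so that}\qquad \frac1r=\zeta y,\qquad\psi^2=\zeta^2y\,\tau^2 .
$$

On $\mathcal D$, Eq. (24) gives $\ell^2\zeta\le V/r+\Sigma/r^2$. Hence $\mathcal D$ has compact closure in $(\ell,\zeta,y)$. We can write $\mathcal H=P/\sqrt{\Delta\Sigma}+\tilde{\mathcal H}/(r^2y)$, with

$$
\tilde{\mathcal H}=\frac{P\tau^2}{\sqrt{\Delta\Sigma}}\,\frac{\cosh\psi-1}{\psi^2}-\frac{rQ\tau}{\sqrt\Sigma}\,\frac{\sinh\psi}\psi+\sigma\tilde\omega,\qquad \tilde\omega=r^2y\,\omega=\sqrt{yB_r^2+(1-y)B_\theta^2},
$$

$$
\begin{aligned}
B_r&=\frac{r^3}{\Sigma^{3/2}}\Big[\frac{2r\Delta-(r-1)\Sigma}{r^2\sqrt\Delta}\,\tau\,\frac{\sinh2\psi}{2\psi}+ay\cosh2\psi\Big],\\
B_\theta&=\frac{r^3}{\Sigma^{3/2}}\Big[\frac{r^2+a^2+a^2y}{r^2}\,\tau\,\frac{\sinh2\psi}{2\psi}+ay\frac{\sqrt\Delta}r\cosh2\psi\Big].
\end{aligned}
$$

These expressions are even in $\psi$, and their coefficients are analytic in $1/r$ and $y$. So $\tilde{\mathcal H}$ is analytic in $(\ell,\zeta,y,\tau,\sigma)$ wherever $\tilde\omega\ne0$, including at $1/r=0$.

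At $1/r=0$ the spinless root is $\tau=Q$, and $B_r=B_\theta=\tau+ay=\ell$. Thus $\tilde\omega>0$ along the spinless root on the whole closure of $\mathcal D$. Along that root we also have $\partial_\tau^2\tilde{\mathcal H}=H_0>0$. The implicit function theorem and compactness give a number $\sigma_*>0$ such that the root continues analytically, with $\tilde\omega>0$, to all $|\sigma|<\sigma_*$. Integrating (23) in $\sigma$ gives

$$
H_\sigma=H_0+\frac{\sigma\,\mathcal R}{r^2y}, \tag{25}
$$

where $\mathcal R$ is analytic in $(\ell,\zeta,y,\sigma)$. In the new variables the operators $r\partial_r|_y$ and $y\partial_y|_r$ are $-\zeta\partial_\zeta$ and $y\partial_y-\zeta\partial_\zeta$. After reducing $\sigma_*$ if necessary, $\mathcal R$, $r\partial_r\mathcal R$ and $y\partial_y\mathcal R$ are therefore uniformly bounded on $\mathcal D$. Below, $H_\sigma$ always denotes this branch.

*Constant orbital angular momentum.* This is the class considered in [6]. For constant $l$ we have $N=e^W(1-\Omega l)$ and $\bar\partial\ln N=dW$. Equation (9) becomes linear for every barotropic equation of state:

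$$
d(he^W)=s\,\mathcal A,\qquad \mathcal A=\frac{\bar\partial\nu}{1-\Omega l}. \tag{26}
$$

The one-form $\mathcal A$ depends only on $a$ and $l$. By (19), for $l_{\rm ms}\le l\le l_{\rm mb}$ we have $b_{\hat r}>0$ and $\mathcal A_r>0$ on an open equatorial interval $I\supset[r_c,\infty)$. By reflection symmetry, the characteristic curves $\mathcal A=0$ cross $I$ orthogonally.

In the region swept out by these curves, let $r_*(r,\theta)$ be the radius at which the curve through $(r,\theta)$ meets $I$. Prescribe the equatorial spin as $s=\bar s\,k(r)$, with $\bar s$ constant and $k>0$ any smooth profile. Since $he^W$ is constant on the characteristics, the solution with inner edge $r_{\rm in}\in I$ is

$$
h=e^{-W}\Big[e^{W(r_{\rm in})}+\bar s\int_{r_{\rm in}}^{r_*}k\mathcal A_r\,dr\Big]. \tag{27}
$$

The integrand is explicit by (18). The spin off the plane is then read from (26).

## IV. Results

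### A. Morphology of the disks

*Constant total angular momentum.* We begin with the vertical structure. By (24) and (25),

$$
\partial_yH_0\ge\frac{\ell^2-a^2}{2H_0\Sigma y^2}\ge\frac{c_1}{r^2y^2},\qquad |\partial_y(H_\sigma-H_0)|\le\frac{c_2|\sigma|}{r^2y^2},
$$

with positive constants that are uniform on $\mathcal D$. On the boundary $y=y_1$,

$$
H_\sigma\le1-\frac1{2r}+\frac{|\sigma\mathcal R|\,\zeta}r .
$$

Reducing $\sigma_*$, we obtain

$$
\partial_yH_\sigma>0\ \text{ on }\mathcal D,\qquad H_\sigma<1\ \text{ at }y=y_1. \tag{28}
$$

So the enthalpy decreases strictly with latitude, and all its critical points lie on the equatorial plane.

On that plane, $H_\sigma\to1$ and $\partial_rH_\sigma=-r^{-2}+O(r^{-3})$ at infinity, uniformly in $\ell$ and $\sigma$. The critical points are therefore confined to a fixed compact range of $r$.

In that range $\partial_rH_0=-H_0\dot u_r$ is a positive multiple of $q^2-r$, by (17). Moreover $q>a>-\sqrt r$ and $\partial_\ell q=r^2\Delta/P^2>0$. Hence $\partial_rH_0$ equals $\ell-l_K(r)$ times a positive analytic function. By the implicit function theorem, for small $\sigma$,

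$$
\operatorname{sign}\partial_rH_\sigma=\operatorname{sign}\big[\ell-L(r;\sigma)\big], \tag{29}
$$

where $L$ is analytic and $L(r;0)=l_K(r)$. This holds for $\ell$ in a fixed open interval $J\supset[l_{\rm ms},l_{\rm mb}]$.

As $\sigma\to0$, $L$ converges to $l_K$ together with two derivatives. After a further reduction of $\sigma_*$, it too has a single critical point, a nondegenerate minimum, whose value we call $\ell_{\rm ms}(\sigma)$.

For $\ell>\ell_{\rm ms}(\sigma)$, the equatorial profile of $H_\sigma$ therefore falls to a minimum at a radius $r_{\rm cusp}$, rises to a maximum at $r_{\rm max}$, and then decreases to $1$. By (28), the first point is a saddle of $H_\sigma$ and the second is a maximum.

The critically filled configuration has $E=1/H_\sigma(r_{\rm cusp})$. If $H_\sigma(r_{\rm cusp})>1$, the profile returns to its cusp value at a unique radius $r_{\rm out}$. By (28), the fluid then occupies a compact region

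$$
r_{\rm cusp}\le r\le r_{\rm out},\qquad y_s(r)\le\sin^2\theta\le1, \tag{30}
$$

with $y_s>y_1$, and with $y_s=1$ only at the two ends. This is a closed torus with one cusp and one center. Choosing $1/E$ between the values of $H_\sigma$ at the cusp and at the center gives the underfilled tori.

*Constant orbital angular momentum.* On $I$ define $\Lambda=(e^W)'/(k\mathcal A_r)$. On the plane, (27) can be written as

$$
h-1=e^{-W}\int_{r_{\rm in}}^r(\bar s-\Lambda)\,k\mathcal A_r\,dr. \tag{31}
$$

The inner edge is thus a nondegenerate cusp exactly when $\Lambda(r_{\rm in})=\bar s$ and $\Lambda'(r_{\rm in})<0$. Follow such a cusp in $I$ as $\bar s$ varies. When (27) is differentiated with respect to $\bar s$, the terms from the moving inner edge cancel because $\Lambda(r_{\rm cusp})=\bar s$. Therefore

$$
\frac{dr_{\rm cusp}}{d\bar s}=\frac1{\Lambda'(r_{\rm cusp})}<0,\qquad
\frac{\partial h}{\partial\bar s}=e^{-W}\int_{r_{\rm cusp}}^{r_*}k\mathcal A_r\,dr>0\quad\text{for }r_*>r_{\rm cusp}. \tag{32}
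$$

*At fixed $l$, increasing the spin along the orbital angular momentum moves the cusp inward and raises the density at every point with $r_*>r_{\rm cusp}$.* The outer radius, the thickness and the maximum density grow accordingly. This holds for every $|a|<1$, every barotropic equation of state and every profile $k>0$, and involves no expansion in $\bar s$.

At the density maximum, (26) gives $h\,(e^W)'=\bar s\,k\mathcal A_r$. The center therefore leaves its spinless position outward for $\bar s>0$ and inward for $\bar s<0$.

These results account for the numerical trends of [6]. Their parameter $s_0>0$ describes a spin along $+\partial_\theta$. This direction is antiparallel to the orbital angular momentum of their co-rotating disks and parallel to that of their counter-rotating disks. The opposite trends in size and density that they report for the two cases are both instances of (32).

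*Uniform rotation.* For constant $\Omega$, Eq. (11) is solved by $Nh=\mathcal G(\nu)$ and $s=\mathcal G'(\nu)$. Let $\Omega$ be the Keplerian value at a radius $r_0>r_{\rm ms}$, and let $N_0$ and $\nu_0$ be the values of $N$ and $\nu$ on that orbit. There $dN=0$ and $\partial_\theta\nu=0$, while $\partial_r\nu>0$ by (18) with $Z=0$. From (13),

$$
\partial_\theta^2\ln N=\frac{(a\cosh\psi+\sqrt\Delta\sinh\psi)^2+2r\sinh^2\psi}{r^2}>0 .
$$

Choose $\mathcal G=\mathcal G_1\exp[-C(\nu-\nu_0)^2/2]$ with constants $\mathcal G_1,C>0$. The orbit is then a critical point of $\ln h$, with Hessian

$$
\operatorname{diag}\big(-C(\partial_r\nu)^2-\partial_r^2\ln N,\ -\partial_\theta^2\ln N\big).
$$

This is negative definite for large $C$. Taking $\mathcal G_1$ slightly above $N_0$ gives a closed, slender, uniformly rotating torus. Its spin $s=-C(\nu-\nu_0)\mathcal G$ becomes arbitrarily small as $\mathcal G_1\to N_0$.

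No such test torus exists without spin. In that case $h\propto1/N$, and the Raychaudhuri equation for a Killing flow in vacuum gives $\nabla^\mu\nabla_\mu\ln h=2\omega^2\ge0$. The operator is elliptic on functions of $(r,\theta)$, so the maximum principle excludes an interior maximum of $h$.

### B. Limits of the parameter space

Consider the family (22) with $\ell\in J$. For $\ell\le\ell_{\rm ms}(\sigma)$, Eq. (29) shows that $H_\sigma$ decreases along the plane, so there is no torus.

For larger $\ell$, the cusp value $H_\sigma(r_{\rm cusp})$ has derivative $-u^\phi$ with respect to $\ell$, by (23). This is negative, because for small $\sigma$ the cusp orbit is close to a geodesic with $\Omega>0$. By continuity from $\sigma=0$, the cusp value exceeds $1$ near $\ell_{\rm ms}(\sigma)$ and crosses $1$ at a unique value $\ell_{\rm mb}(\sigma)$ near $l_{\rm mb}$. For $\ell\ge\ell_{\rm mb}(\sigma)$ the profile never returns to its cusp value, so the critically filled configuration is unbounded.

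We have proved the following statement. *For every $|a|<1$ there are $\sigma_*>0$ and an open interval $J\supset[l_{\rm ms},l_{\rm mb}]$ with this property. For $|\sigma|<\sigma_*$, $\ell\in J$ and any barotropic equation of state, the exact solution (22) gives a closed, critically filled torus if and only if*

$$
\ell_{\rm ms}(\sigma)<\ell<\ell_{\rm mb}(\sigma). \tag{33}
$$

*The torus has the form (30), and its shape and the two limits are independent of the equation of state.*

Both limits are fixed by algebraic conditions on the plane. They are $\partial_rH_\sigma=\partial_r^2H_\sigma=0$ for $\ell_{\rm ms}$, and $\partial_rH_\sigma=0$, $H_\sigma=1$ for $\ell_{\rm mb}$. Their slopes at $\sigma=0$ follow in closed form. On a circular geodesic [13],

$$
u^\phi=\frac{r^{-3/2}}{\sqrt{D_K}},\qquad E_K=\frac{1-2/r+ar^{-3/2}}{\sqrt{D_K}},\qquad D_K=1-\frac3r+\frac{2a}{r^{3/2}} .
$$

For the upper limit, (23) gives the exact relation $d\ell_{\rm mb}/d\sigma=\omega/u^\phi$, evaluated at the cusp. At $\sigma=0$ this is $\sqrt{D_K(r_{\rm mb})}=1-r_{\rm mb}^{-1/2}$.

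For the lower limit, (23) gives $\partial_\sigma L=\partial_r\omega/\partial_ru^\phi$, with derivatives at fixed $\ell$. Since $l_K'(r_{\rm ms})=0$, at $r_{\rm ms}$ and $\sigma=0$ these derivatives may be taken along the geodesic sequence. They equal $-\frac32r^{-5/2}$ and $-\frac32r^{-5/2}E_K/D_K$, respectively. Hence

$$
\begin{aligned}
\ell_{\rm ms}(\sigma)&=l_{\rm ms}+\frac{D_K(r_{\rm ms})}{E_K(r_{\rm ms})}\,\sigma+O(\sigma^2),\\
\ell_{\rm mb}(\sigma)&=l_{\rm mb}+\Big(1-\frac1{\sqrt{r_{\rm mb}}}\Big)\sigma+O(\sigma^2).
\end{aligned}\tag{34}
$$

For Schwarzschild the window is, to first order,

$$
\frac{3\sqrt6}2+\frac{3\sqrt2}8\,\sigma<\ell<4+\frac\sigma2 .
$$

The lower limit allows an independent check, because there the torus shrinks to the innermost stable orbit of a spinning particle. To first order that orbit has $j=2\sqrt3+\sqrt2\,s/3$ and $E=2\sqrt2/3-s/(36\sqrt3)$ [15]. Then $j/E=3\sqrt6/2+9s/16$, which agrees with (34) for $s=E\sigma$.

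For constant orbital angular momentum, (31) shows that no torus has its equatorial section in $I$ if $\bar s\le\inf_I\Lambda$. By (27), the equatorial section of a critically filled disk is finite if

$$
e^{W(r_{\rm cusp})}+\bar s\int_{r_{\rm cusp}}^\infty k\mathcal A_r\,dr<1 .
$$

When the integral converges, the left-hand side increases strictly with $\bar s$, by the calculation leading to (32). These two conditions correspond to the vanishing and the infinite disks that bound the numerical existence diagram of [6].

## V. Conclusions and outlook

We have reduced the complete Weyssenhoff equations for circular flow to the alignment condition (6) and the Pfaffian equation (12). The reduction is an equivalence and is exact in the spin. It holds for any circular spacetime, equation of state and rotation law, and its generic barotropic solution is (20).

In the Kerr spacetime this replaces the polar spin ansatz, which fails off the equatorial plane, with solutions of the full system. The potential (22) extends the Polish doughnut to spinning matter, and its closed, critically filled tori occupy the window (33). For constant orbital angular momentum, (32) proves a dependence on the spin that had been observed only numerically and for $\gamma=2$. Spin also permits uniformly rotating tori.

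Two limitations remain. The formulas (20)–(22) hold at any spin for which a smooth root with $\omega\neq0$ exists, but our proof that the torus closes requires $|\sigma|<\sigma_*(a)$, and we have not estimated $\sigma_*$. The constant-$l$ solution (27) holds in the region swept out by the characteristics. That region contains a neighborhood of the equatorial section, but we have not proved that it covers every thick torus. The family (22) has no such restriction.

Natural next steps are the stability of these tori, the addition of a toroidal magnetic field, and self-gravitating models, for which (20) already supplies the first integral of the matter equations.
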